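\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tf}{\tilde f}

\begin{document}

\title[Intrinsic stability on whole components]{Intrinsic stability on whole components of nonhyperbolic toral diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the connected component of a hyperbolic toral automorphism among the $C^1$ diffeomorphisms with a dominated splitting of a given type. We show that all its elements are intrinsically stable if and only if every center bundle is one-dimensional. In that case each element is isomorphic to the automorphism for all ergodic measures above an explicit entropy threshold. The number of center bundles is arbitrary, and no integrability or smallness is assumed.
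\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism of a compact manifold is {\it transitive} when it has a dense forward orbit, and {\it robustly transitive} when its $C^1$-small perturbations have one as well. Hyperbolic toral automorphisms are the basic examples. Ma\~n\'e \cite{M1} deformed one of them into a robustly transitive diffeomorphism that is not Anosov. This paper is about how far an automorphism can be deformed before its measures of large entropy are affected.

By the variational principle, the topological entropy $\htop(f)$ is the supremum of the entropies $h_\mu(f)$ of the invariant probability measures. A measure attaining the supremum is a {\it measure of maximal entropy}, and $f$ is {\it intrinsically ergodic} when there is exactly one. The next notion is due to Buzzi and Fisher \cite{BF1}.

\begin{defn}
A $C^1$ diffeomorphism is {\bf intrinsically stable} if all diffeomorphisms in some $C^1$ neighborhood of it are intrinsically ergodic, and their measures of maximal entropy give isomorphic systems.
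\end{defn}

The main theorem of \cite{BF1}, see also \cite{BFSV}, gives an open set of such diffeomorphisms around Ma\~n\'e's example on $\T^d$, $d\geq3$. These maps have a one-dimensional center and are $C^0$-close to the automorphism. We remove both restrictions and determine the splittings for which this can be done.

Let $A\in\mathrm{GL}(d,\Z)$ be hyperbolic and let $f_A$ be the induced map of $\T^d$. Fix an $A$-invariant splitting
$$\R^d=V^0\oplus V^1\oplus\dots\oplus V^m\oplus V^{m+1},\qquad m\geq1,$$
in which the eigenvalues on each space have smaller moduli than those on the later spaces, $V^0$ is contracted and $V^{m+1}$ is expanded. The spaces $V^0$ and $V^{m+1}$ may be trivial, the others may not. Let $\cP\subset\mathrm{Diff}^1(\T^d)$ be the open set of diffeomorphisms with a dominated splitting
$$T\T^d=E^0\oplus E^1\oplus\dots\oplus E^m\oplus E^{m+1},\qquad \dim E^i=\dim V^i,$$
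such that $E^0$ is uniformly contracted and $E^{m+1}$ is uniformly expanded (see Sec.~\ref{sec:background}). We call $E^1,\dots,E^m$ the {\it center bundles}. Let $\cD$ be the connected component of $\cP$ containing $f_A$.

\begin{thm}\label{t.main}
The following are equivalent:
\begin{enumerate}
\item[(a)] the center bundles are all one-dimensional;
\item[(b)] every $f\in\cD$ is intrinsically stable;
\item[(c)] the topological entropy is bounded on $\cD$.
\end{enumerate}
\end{thm}

Under (a) we obtain much more. Let $\lambda_i$ be the eigenvalue of $A$ on $V^i$, $1\leq i\leq m$, and let $V^0\oplus\dots\oplus V^k$ be the stable space of $A$, so that $0\leq k\leq m$. Put
$$h=\htop(f_A),\qquad h_0=h-\min_{1\leq i\leq m}\bigl|\log|\lambda_i|\bigr|<h.$$
We write $\pi$ for the Franks semiconjugacy from $f$ to $f_A$, and $\chi_i(\mu)$ for the Lyapunov exponent of an ergodic measure $\mu$ along $E^i$.

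\begin{thm}\label{t.lines}
Suppose that the center bundles are one-dimensional, and let $f\in\cD$.
\begin{enumerate}
\item Every ergodic measure $\mu$ of $f$ satisfies $h_\mu(f)=h_{\pi_*\mu}(f_A)$.
\item If $\nu$ is ergodic for $f_A$ and $h_\nu(f_A)>h_0$, then $\nu$-almost every point has a single preimage under $\pi$.
\item If $\mu$ is ergodic for $f$ and $h_\mu(f)>h_0$, then $\mu$ is hyperbolic with the same unstable dimension as $A$. Moreover,
\begin{align*}
\chi_k(\mu)&\leq\log|\lambda_k|+(h-h_\mu(f))&&\text{if }k\geq1,\\
\chi_{k+1}(\mu)&\geq\log|\lambda_{k+1}|-(h-h_\mu(f))&&\text{if }k<m.
\end{align*}
\end{enumerate}
Consequently $\pi_*$ is a bijection between the ergodic measures of $f$ and of $f_A$ with entropy larger than $h_0$, and $\pi$ is an isomorphism for each of them. In particular $\htop(f)=h$, and $f$ has a unique measure of maximal entropy, which is isomorphic to $f_A$ with Lebesgue measure.
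\end{thm}

The threshold $h_0$ cannot be lowered in general; an example is given at the end of Sec.~\ref{sec:deform}. The theorem applies to robustly transitive maps whose fixed points have as many different indices as transitivity allows.

\begin{thm}\label{t.example}
For each $d\geq3$ there is a non-empty open set $U\subset\mathrm{Diff}^1(\T^d)$ such that every $g\in U$
\begin{itemize}
\item is strongly partially hyperbolic, topologically mixing and intrinsically stable;
\item has hyperbolic fixed points of each unstable dimension $1,\dots,d-1$, and so is neither Anosov nor structurally stable.
\end{itemize}
\end{thm}

The definition of $\cD$ involves a path from $f$ to $f_A$, and one would like to do without it.

\begin{que}\label{q}
Suppose that the center bundles are one-dimensional. Is every $f\in\cP$ homotopic to $f_A$ intrinsically ergodic, with entropy $h$?
\end{que}

We have not been able to decide this, even for $m=1$ and $d\geq4$. The path is used only in Proposition~\ref{p.proj}.

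For a single center line the following was known. Ures \cite{U} proved intrinsic ergodicity for absolutely partially hyperbolic maps of $\T^3$ homotopic to $f_A$, together with the exponent inequality of (3) for the maximal measure. He also treated higher dimensions when the strong foliations are quasi-isometric. By Potrie's work \cite{P}, pointwise partial hyperbolicity is enough on $\T^3$. Fisher, Potrie and Sambarino \cite{FPS} proved (a)$\Rightarrow$(b) of Theorem~\ref{t.main} for $m=1$.

With several center lines, measures of maximal entropy exist by \cite{DFPV}. Carrasco, Lizana, Pujals and V\'asquez \cite{CLPV} proved $\htop(f)=h$ assuming that all sums of center lines integrate to invariant foliations with a global product structure. They asked whether these assumptions are needed. Theorem~\ref{t.lines} removes them throughout $\cD$ and adds uniqueness. (Their question also covers splittings that are not dominated, which we do not treat.) For certain maps with a two-dimensional center, \'Alvarez \cite{Al} showed that the ergodic maximal measures are hyperbolic and finite in number, and asked about uniqueness; see also \cite{ASV}. The papers \cite{BF2,PRV} allow a center that does not split, but they concern localized deformations with restrictions on the rates. Examples with a two-dimensional center and entropy larger than $h$ appear in \cite{CLPV,PRV}, and our proof of (c)$\Rightarrow$(a) adapts their idea of inserting a horseshoe.

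Our proof of Theorem~\ref{t.lines} uses no invariant foliation. We show that an orbit segment of any length is determined by some coordinates of its first point and the complementary coordinates of its last point. This is a global form of Shilnikov's boundary value problem. The open and closed argument that provides the coordinates is the one used for transverse foliations in \cite{P,FPS}. Bounding volume growth by homology goes back to \cite{HSX} in this context, and the link between entropy and integrated Jacobians for such splittings is due to Yang and Zang \cite{YZ}.

\section{Background}\label{sec:background}

This section collects the standard facts on entropy, semiconjugacies and domination that we need.

An {\it $(n,\delta)$-ball} for $f$ is a set $\{y: d(f^tx,f^ty)<\delta\text{ for }0\leq t\leq n\}$. A set is {\it $(n,\delta)$-separated} if none of its points lies in the $(n,\delta)$-ball of another. For an invariant measure $\mu$ and $0<a<1$, let $\cov_\mu(n,\delta,a)$ be the least number of $(n,\delta)$-balls whose union has measure at least $a$.

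\begin{thm}[Katok {\cite[Theorem 1.1]{K}}]\label{t.katok}
If $f$ is a homeomorphism of a compact metric space, $\mu$ is ergodic and $0<a<1$, then
$$h_\mu(f)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\cov_\mu(n,\delta,a).$$
\end{thm}

The limit in $\delta$ is also a supremum, by monotonicity. We write $S_n\varphi=\sum_{t=0}^{n-1}\varphi\circ f^t$.

A function on $\R^d$ is called {\it periodic} if it is invariant under $\Z^d$. Every $f\in\cD$ is homotopic to $f_A$, so it has a lift $\tf$ with $\tf-A$ periodic.

\begin{thm}[Franks \cite{Fr}]
There is a continuous map $H:\R^d\to\R^d$ such that $H-\mathrm{id}$ is periodic and $H\circ\tf=A\circ H$. It induces a surjection $\pi:\T^d\to\T^d$ with $\pi\circ f=f_A\circ\pi$.
\end{thm}

Each $f_A$-invariant measure $\nu$ has a {\it lift}, that is, an $f$-invariant measure $\mu$ with $\pi_*\mu=\nu$, and then $h_\mu(f)\geq h_\nu(f_A)$. If $\nu$ is ergodic, almost all ergodic components of a lift are lifts. Lebesgue measure is the only measure of maximal entropy of $f_A$, and $h$ is the logarithm of the determinant of $A$ on its unstable space, in absolute value \cite{KH}.

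An invariant splitting $E^0\oplus\dots\oplus E^{m+1}$ is {\it dominated} if there are $C_0\geq1$ and $\theta<1$ such that, for $0\leq i\leq m$, the bundles
$$E^{cs}_i=E^0\oplus\dots\oplus E^i,\qquad E^{cu}_i=E^{i+1}\oplus\dots\oplus E^{m+1}$$
satisfy
\begin{equation}\label{e.dom}
\|Df^n|E^{cs}_i(x)\|\,\|Df^{-n}|E^{cu}_i(f^nx)\|\leq C_0\theta^n\qquad(x\in\T^d,\ n\geq0).
\end{equation}
A map in $\cP$ is {\it strongly partially hyperbolic} if $E^0$ and $E^{m+1}$ are both nontrivial. The bundles depend continuously on $x$ and on $f\in\cP$, see \cite[Appendix B]{BDV}. By \eqref{e.dom}, a continuous plane field complementary to $E^{cs}_i$ converges uniformly to $E^{cu}_i$ under forward iteration. One complementary to $E^{cu}_i$ converges to $E^{cs}_i$ under backward iteration. We define $V^{cs}_i$ and $V^{cu}_i$ in the same way and set
$$\Lambda_i=|\det(A|V^{cu}_i)|.$$

Given a Euclidean norm on $\R^d$, call an invertible linear map $B$ {\it admissible} if it preserves each $V^i$, strictly contracts $V^0$, strictly expands $V^{m+1}$, and satisfies $|Bv|<|Bv'|$ for unit vectors $v\in V^i$, $v'\in V^j$ with $i<j$. We fix a norm for which the $V^i$ are orthogonal, $A$ is admissible, and nonzero integer vectors have length at least $10$.

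The {\it cone criterion} \cite[Appendix B]{BDV} gives the following. For a compact set $\cK$ of admissible maps and $\eta>0$, there is $\eps>0$ such that any diffeomorphism whose derivative is everywhere $\eps$-close to $\cK$ belongs to $\cP$. Furthermore, its derivative preserves the cones of slope $\eta$ around the spaces $V^{cu}_i$, and the inverse derivative preserves those around the spaces $V^{cs}_i$.

\section{Intrinsic ergodicity for one-dimensional center bundles}\label{sec:lines}

In this section the center bundles are one-dimensional. Then $\Lambda_{i-1}=|\lambda_i|\Lambda_i$ for $1\leq i\leq m$, so
\begin{equation}\label{e.h0}
h=\log\Lambda_k,\qquad h_0=\max_{i\neq k}\log\Lambda_i.
\end{equation}
Bundles and functions on $\T^d$ are lifted to $\R^d$ without change of notation. When a level $i\in\{0,\dots,m\}$ is fixed, we abbreviate
$$E=E^{cs}_i,\quad F=E^{cu}_i,\quad W=V^{cs}_i,\quad V=V^{cu}_i,$$
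and write $\pr_W$, $\pr_V$ for the projections of $\R^d=W\oplus V$. Any of these spaces may be trivial; an operator on a trivial space has norm $0$ and determinant $1$.

\begin{defn}
Two $C^1$ maps $p:\R^d\to W$ and $q:\R^d\to V$ are {\bf adapted projections} of level $i$ for $f$ if $p-\pr_W$ and $q-\pr_V$ are periodic, and $Dp|E$ and $Dq|F$ are invertible at every point.
\end{defn}

\begin{prop}\label{p.proj}
Every $f\in\cD$ has adapted projections of every level. They can be chosen with $\ker Dp$ and $\ker Dq$ as close as we like to $F$ and $E$, respectively.
\end{prop}

\noindent{\bf Proof.} Suppose that $(p,q)$ is adapted for $g\in\cD$, and put
$$p_\ell=A^\ell\circ p\circ\tilde g^{-\ell},\qquad q_\ell=A^{-\ell}\circ q\circ\tilde g^{\ell}.$$
Since $A$ commutes with $\pr_W$ and $\pr_V$, the maps $p_\ell-\pr_W$ and $q_\ell-\pr_V$ are periodic. The kernels of $Dp_\ell$ and $Dq_\ell$ are $Dg^\ell(\ker Dp)$ and $Dg^{-\ell}(\ker Dq)$. They converge uniformly to the bundles $F_g$ and $E_g$ of $g$. So the second assertion follows from the first.

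The set of maps in $\cD$ with adapted projections of level $i$ contains $f_A$. It is open because the bundles vary continuously. Let $f\in\cD$ lie in its closure. Choose $g$ in the set so close to $f$ that $F_g$ is complementary to $E_f$ and $E_g$ is complementary to $F_f$. For large $\ell$, the pair $(p_\ell,q_\ell)$ built from $g$ is then adapted for $f$. The set is therefore closed, and it equals $\cD$. $\Box$

\medbreak

From now on $f\in\cD$ is fixed. The letter $C$ denotes positive constants, changing from line to line, that depend only on $f$ and on the adapted projections chosen below.

For $1\leq i\leq m$ let $\varphi_i=\log\|Df|E^i\|$. Let $\varphi_0=-c$ and $\varphi_{m+1}=c$, where $c>0$ is a constant smaller than the exponential rates of contraction of $E^0$ and of expansion of $E^{m+1}$. The center bundles are lines, so domination gives, for $0\leq i\leq m$,
\begin{equation}\label{e.rates}
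\|Df^n|E^{cs}_i(x)\|\leq Ce^{S_n\varphi_i(x)},\qquad
\|Df^{-n}|E^{cu}_i(f^nx)\|\leq Ce^{-S_n\varphi_{i+1}(x)}.
\end{equation}
We also set $\psi_i=\log|\det(Df|E^{cu}_i)|$. All these functions are continuous.

Fix $0<\eta\leq1$ with $C_0\eta^2\leq1/2$. At each level we choose adapted projections for which the operators
$$\alpha=(Dp|E)^{-1}(Dp|F):F\to E,\qquad \beta=(Dq|F)^{-1}(Dq|E):E\to F$$
have norm at most $\eta$ everywhere. Proposition~\ref{p.proj} allows this, because $\ker Dp$ and $\ker Dq$ are the graphs of $-\alpha$ and $-\beta$. For $n\geq0$ define maps of $\R^d$ by
$$\Theta_n=p+q\circ\tf^n,\qquad L_n=\pr_W+A^n\pr_V.$$

\begin{lem}\label{l.theta}
At every level $i$ and for all $n\geq0$:
\begin{enumerate}
\item[(a)] $\Theta_n$ is a diffeomorphism of $\R^d$, and $|\Theta_n-L_n\circ H|\leq C$;
\item[(b)] $|\det D\Theta_n|\leq Ce^{S_n\psi_i}$ and $\int_{\T^d}e^{S_n\psi_i}\,dx\leq C\Lambda_i^n$;
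\item[(c)] for $0\leq t\leq n$ and $x,w\in\R^d$,
$$|Df^t(x)w|\leq C\bigl(e^{S_t\varphi_i(x)}+e^{-S_{n-t}\varphi_{i+1}(f^tx)}\bigr)\,|D\Theta_n(x)w|.$$
\end{enumerate}
\end{lem}

\noindent{\bf Proof.} Write $w=u+v$ with $u\in E(x)$, $v\in F(x)$. Let $M=Df^n|E(x)$ and $N=Df^n|F(x)$. With $\alpha$ taken at $x$ and $\beta$ at $f^nx$, set
$$\xi=u+\alpha v\in E(x),\qquad \zeta=Nv+\beta Mu\in F(f^nx).$$
Then $D\Theta_n(x)w=Dp(x)\xi+Dq(\tf^nx)\zeta$, where the first term is in $W$ and the second in $V$. By periodicity $Dp|E$, $Dq|F$ and their inverses are bounded. Hence $|\xi|+|\zeta|\leq C|D\Theta_n(x)w|$.

Eliminating $v$, and then $u$, gives
$$(I-\alpha N^{-1}\beta M)u=\xi-\alpha N^{-1}\zeta,\qquad
(I-\beta M\alpha N^{-1})Nv=\zeta-\beta M\xi.$$
By \eqref{e.dom} and the choice of $\eta$, both $\alpha N^{-1}\beta M$ and $\beta M\alpha N^{-1}$ have norm at most $1/2$. Therefore
\begin{equation}\label{e.uv}
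|u|\leq2(|\xi|+\|N^{-1}\|\,|\zeta|),\qquad |Nv|\leq2(|\zeta|+\|M\|\,|\xi|).
\end{equation}
The determinant of $(u,v)\mapsto(\xi,\zeta)$ is $\det(I-\beta M\alpha N^{-1})\det N$. As the angle between $E$ and $F$ is bounded below,
\begin{equation}\label{e.det}
C^{-1}e^{S_n\psi_i}\leq|\det D\Theta_n|\leq Ce^{S_n\psi_i}.
\end{equation}

In particular $\Theta_n$ is a local diffeomorphism. Since $\Theta_n-L_n$ is periodic, it induces a covering map $\T^d\to\R^d/L_n\Z^d$ which is an isomorphism on fundamental groups. This covering is thus a diffeomorphism, and so is $\Theta_n$. Moreover $\int_{\T^d}|\det D\Theta_n|\,dx=|\det L_n|=\Lambda_i^n$, and (b) follows from \eqref{e.det}. The maps $p-\pr_W\circ H$ and $q-\pr_V\circ H$ are bounded and $H\circ\tf^n=A^n\circ H$. This completes (a).

For (c), let $a=\|Df^t|E(x)\|$ and $b=\|Df^{-(n-t)}|F(f^nx)\|$. Applying \eqref{e.dom} to the time intervals $[0,t]$ and $[t,n]$ gives $a\|N^{-1}\|\leq C_0b$ and $b\|M\|\leq C_0a$. So by \eqref{e.uv},
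$$|Df^t(x)w|\leq a|u|+b|Nv|\leq2(1+C_0)(a|\xi|+b|\zeta|).$$
We conclude with \eqref{e.rates}. $\Box$

\medbreak

For an ergodic measure $\mu$ put $\chi_i(\mu)=\int\varphi_i\,d\mu$, $0\leq i\leq m+1$. For $1\leq i\leq m$ this is the exponent along $E^i$, and $\chi_1(\mu)<\dots<\chi_m(\mu)$. We say that $\mu$ has {\it type} $i\in\{0,\dots,m\}$ if
$$\chi_i(\mu)\leq0\leq\chi_{i+1}(\mu).$$
Since $\chi_0(\mu)<0<\chi_{m+1}(\mu)$, every ergodic measure has a type. If a center exponent $\chi_i(\mu)$ vanishes, then $\mu$ has both types $i-1$ and $i$.

\begin{prop}\label{p.entropy}
Let $\mu$ be ergodic of type $i$. Then $h_\mu(f)=h_{\pi_*\mu}(f_A)$, and
\begin{equation}\label{e.bound}
h_\mu(f)\leq\log\Lambda_j+\int(\psi_i-\psi_j)\,d\mu\qquad(0\leq j\leq m).
\end{equation}
\end{prop}

\noindent{\bf Proof.} Fix $j$ and $\eps>0$. Let $\delta\in(0,1)$ be any number so small that $\varphi_i$, $\varphi_{i+1}$ and $\psi_j-\psi_i$ vary by less than $\eps$ on balls of radius $\delta$. Let $I=\int(\psi_i-\psi_j)\,d\mu$. Let $G_n$ be the set of $x\in\T^d$ such that, for all $0\leq t\leq n$,
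$$S_t\varphi_i(x)\leq\eps n,\qquad S_{n-t}\varphi_{i+1}(f^tx)\geq-\eps n,\qquad S_n(\psi_j-\psi_i)(x)\geq-(I+\eps)n.$$
Birkhoff's theorem and the definition of type give $\mu(G_n)\to1$.

For $x\in\R^d$ projecting into $G_n$, let
$$B_n(x)=\{y\in\R^d:|\tf^ty-\tf^tx|<\delta\text{ for }0\leq t\leq n\}.$$
On $B_n(x)$ the three inequalities above hold with $2\eps$ in place of $\eps$. By Lemma~\ref{l.theta}(c) at level $i$, there is a constant $C_1\geq1$, independent of $n$, $\eps$ and $\delta$, such that
$$|Df^t(y)w|\leq C_1e^{2\eps n}|D\Theta_n(y)w|\qquad(y\in B_n(x),\ 0\leq t\leq n).$$
We claim that
\begin{equation}\label{e.ball}
\Theta_n(B_n(x))\supset B(\Theta_n(x),r_n),\qquad\text{where } r_n=C_1^{-1}\delta e^{-2\eps n}.
\end{equation}
Indeed, take a segment of length less than $r_n$ starting at $\Theta_n(x)$, and let $\gamma$ be its preimage under $\Theta_n$. If $\gamma$ left $B_n(x)$, then each of the curves $\tf^t\circ\gamma$, $0\leq t\leq n$, would have length less than $\delta$ up to the first exit. This is absurd.

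By \eqref{e.ball} and Lemma~\ref{l.theta}(b), the integral of $e^{S_n\psi_i}$ over $B_n(x)$ is at least $C^{-1}r_n^d$. Hence
$$\int_{B_n(x)}e^{S_n\psi_j}\,dy\geq C^{-1}r_n^d\,e^{-(I+2\eps)n}.$$
Let $Z$ be a maximal $(n,2\delta)$-separated subset of $G_n$. The sets $B_n(x)$, for one lift $x$ of each point of $Z$, project injectively onto disjoint subsets of $\T^d$. Lemma~\ref{l.theta}(b) at level $j$ now gives
$$\#Z\leq C\delta^{-d}\Lambda_j^n\,e^{(I+(2d+2)\eps)n}.$$
The $(n,2\delta)$-balls centered in $Z$ cover $G_n$. Letting $n\to\infty$, then $\delta\to0$, then $\eps\to0$, we obtain \eqref{e.bound} from Theorem~\ref{t.katok}.

It remains to show that $h_\mu(f)\leq h_\nu(f_A)$, where $\nu=\pi_*\mu$. Fix $\rho>0$ with $(\|A\|+1)\rho<10$. Consider an $(n,\rho)$-ball $Q$ for $f_A$ and a lift $b\in\R^d$ of its center. By the choice of $\rho$ and induction on $t$, each point of $Q$ has a lift $b'$ with $|A^t(b'-b)|<\rho$ for $0\leq t\leq n$. Thus each point of $\pi^{-1}(Q)$ has a lift $x$ with $|L_n(H(x)-b)|\leq2\rho$. By Lemma~\ref{l.theta}(a), $|\Theta_n(x)-L_nb|\leq C$.

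For the points of an $(n,2\delta)$-separated subset of $G_n\cap\pi^{-1}(Q)$, lifted in this way, the balls in \eqref{e.ball} are disjoint because $\Theta_n$ is injective. They all lie in a ball of radius $C$. So there are at most $Cr_n^{-d}$ such points. For large $n$ we have $\mu(G_n)\geq3/4$, and it follows that
$$\cov_\mu(n,2\delta,1/2)\leq C\delta^{-d}e^{2d\eps n}\,\cov_\nu(n,\rho,3/4).$$
Theorem~\ref{t.katok} gives $h_\mu(f)\leq h_\nu(f_A)+2d\eps$, and $\eps$ is arbitrary. $\Box$

\medbreak

Taking $j=i$ in \eqref{e.bound} shows that a measure of type $i$ has entropy at most $\log\Lambda_i$. By \eqref{e.h0}, an ergodic measure of entropy larger than $h_0$ has no type other than $k$. Hence
\begin{equation}\label{e.hyp}
h_\mu(f)>h_0\quad\Longrightarrow\quad\chi_k(\mu)<0<\chi_{k+1}(\mu).
\end{equation}

\noindent{\bf Proof of Theorem~\ref{t.lines}.}
Part (1) is contained in Proposition~\ref{p.entropy}. The first assertion of (3) is \eqref{e.hyp}. For the two inequalities, use \eqref{e.bound} with $i=k$ and $j=k\mp1$. Since $\int\psi_j\,d\mu$ is the sum of the exponents along $E^{cu}_j$, we get
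$$h_\mu(f)\leq\log\Lambda_{k-1}-\chi_k(\mu),\qquad h_\mu(f)\leq\log\Lambda_{k+1}+\chi_{k+1}(\mu).$$
These are the stated inequalities.

To prove (2), we join two points of a fiber by a curve that stays near the fiber for a long time. All the measures generated along this curve are hyperbolic of the same type, and this forces the curve to be short.

We work at level $k$, so $W$ and $V$ are the stable and unstable spaces of $A$. For $\nu$-almost every point, both the forward and the backward orbit under $f_A$ equidistribute to $\nu$. Let $b\in\R^d$ be a lift of such a point. It suffices to show that $H(x)=H(y)=b$ implies $x=y$.

Consider the diffeomorphism $\Phi_n=\Theta_{2n}\circ\tf^{-n}$ and the linear map
$$K_n=L_{2n}A^{-n}=A^{-n}\pr_W+A^n\pr_V.$$
By Lemma~\ref{l.theta}(a), $|\Phi_n-K_n\circ H|\leq C$. So the segment from $\Phi_n(x)$ to $\Phi_n(y)$ stays within distance $C$ of $K_nb$. Its preimage under $\Phi_n$ is a curve $\gamma_n$ from $x$ to $y$, and every $z\in\gamma_n$ satisfies $|K_n(H(z)-b)|\leq C$. As $A$ contracts $W$ and expands $V$, there is $\sigma<1$ such that
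\begin{equation}\label{e.shadow}
|H(\tf^tz)-A^tb|=|A^t(H(z)-b)|\leq C\sigma^{\,n-|t|}\qquad(z\in\gamma_n,\ |t|\leq n).
\end{equation}

We claim that there is $\kappa>0$ such that, for all large $n$ and all $z\in\gamma_n$,
\begin{equation}\label{e.kappa}
S_n\varphi_k(f^{-n}z)\leq-\kappa n,\qquad S_n\varphi_{k+1}(z)\geq\kappa n.
\end{equation}
Suppose that no $\kappa$ works for the first inequality. Then there are points $z_n\in\gamma_n$ such that, along a subsequence, the measures $\frac1n\sum_{t=1}^n\delta_{f^{-t}z_n}$ on $\T^d$ converge to an invariant measure $\mu$ with $\int\varphi_k\,d\mu\geq0$. By \eqref{e.shadow} and the choice of $b$, we have $\pi_*\mu=\nu$. Almost every ergodic component of $\mu$ is then a lift of $\nu$, and so has entropy larger than $h_0$. Now \eqref{e.hyp} gives $\int\varphi_k\,d\mu<0$, a contradiction. The second inequality follows in the same way from the forward orbits.

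Apply Lemma~\ref{l.theta}(c) at the point $\tf^{-n}z$, with $2n$ in place of $n$ and with $t=n$. By \eqref{e.kappa},
$$|w|\leq Ce^{-\kappa n}|D\Phi_n(z)w|\qquad(z\in\gamma_n,\ w\in\R^d).$$
Since $\Phi_n(\gamma_n)$ has bounded length, the length of $\gamma_n$ tends to $0$. Hence $x=y$, and (2) is proved.

Finally, let $Y$ be the set of points with a single preimage under $\pi$. It is an invariant $G_\delta$ set, and $\pi:\pi^{-1}(Y)\to Y$ is a homeomorphism because $\pi$ is a closed map. By (2), an ergodic measure of $f_A$ with entropy larger than $h_0$ has exactly one lift, and $\pi$ is an isomorphism between the two. With (1), this gives the stated bijection. The variational principle and (1) give $\htop(f)=h$. By (1) again, every ergodic measure of maximal entropy is a lift of Lebesgue measure, so there is exactly one. By the ergodic decomposition there is no other measure of maximal entropy. $\Box$

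\medbreak

We point out that $f\in\cD$ was used only to obtain adapted projections. So Theorem~\ref{t.lines} holds for every $f\in\cP$ homotopic to $f_A$ that has them. By the proof of Proposition~\ref{p.proj}, these maps form a union of components of $\cP$.

\section{Deformations near a fixed point}\label{sec:deform}

The remaining statements come from one construction. The center bundles now have arbitrary dimensions.

\begin{lem}\label{l.deform}
Let $(B_t)_{0\leq t\leq1}$ be a smooth path of admissible maps with $B_0=A$. Let $0<\rho<1$ and $\eps>0$. There is a smooth function $\tau:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[\rho/2,\infty)$, with $\tau'<0$ wherever $0<\tau<1$, such that
$$f_t(x)=B_{t\tau(|x|)}\,x\ \text{ on }B(0,\rho),\qquad f_t=f_A\ \text{ elsewhere}$$
defines a path in $\cD$. The derivative of $f_t$ is everywhere $\eps$-close to $\{B_s:0\leq s\leq1\}$.
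\end{lem}

\noindent{\bf Proof.} Because $\int_0^{\rho/2}dr/r=\infty$, we can choose $\tau$ with $\sup_r|r\tau'(r)|$ as small as we like. The difference between $Df_t(x)$ and $B_{t\tau(|x|)}$ is at most this supremum times $\max_s\|\frac{d}{ds}B_s\|$. When it is small, $f_t$ is a local diffeomorphism homotopic to $f_A$, hence a diffeomorphism. It lies in $\cP$ by the cone criterion, and in $\cD$ since $f_0=f_A$. $\Box$

\medbreak

\noindent{\bf Proof of Theorem~\ref{t.main}.}
As $\cD$ is open, Theorem~\ref{t.lines} gives (a)$\Rightarrow$(b). Under (b) the topological entropy is locally constant on the connected set $\cD$, which gives (c). Suppose now that $\dim V^l\geq2$ for some $1\leq l\leq m$. Given $T>0$, we construct a map in $\cD$ with entropy larger than $T$.

Let $O$ be the identity of $V^l$ if $\det(A|V^l)>0$, and an orthogonal reflection otherwise. Take a ball $D$ in the unit ball of $V^l$, disjoint from $O(D)$ in the second case. Since $\dim V^l\geq2$, a high power of a horseshoe map provides a smooth isotopy $(g_t)$ supported in $D$, with $g_0=\mathrm{id}$ and $\htop(g_1|\overline D)>2T$. If $O$ is a reflection, then $(Og_1)^2=g_1$ on $D$. In both cases $Og_1$ has entropy larger than $T$ on the closed unit ball. Let $R>1$ bound the derivatives of all the $g_t$ and $g_t^{-1}$.

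Write $A|V^i=O_iP_i$ with $O_i$ orthogonal and $P_i$ positive definite. The maps equal to $(2R)^{(i-l)t}O_iP_i^{1-t}$ on each $V^i$ form a path of admissible maps starting at $A$. Continue it by moving $O_l$ to $O$ within the orthogonal group, and reparametrize to get a smooth path $(B_t)$. Its endpoint $B_1$ equals $O$ on $V^l$ and $(2R)^{i-l}O_i$ on the other $V^i$.

Let $\cK$ consist of the $B_t$ and of the maps obtained from $B_1$ by replacing $O$ with some $O\,Dg_t(v)$. This is a compact set of admissible maps. Take $\eps$ from the cone criterion for $\cK$, and let $f_1\in\cD$ be given by Lemma~\ref{l.deform}. It equals $B_1$ near $0$.

Use coordinates $(v,w)\in V^l\oplus(V^l)^\perp$. Let $\omega(w)\in[0,1]$ be a smooth bump function with small support and $\omega(0)=1$. For small $\delta>0$, the diffeomorphisms
$$\Psi_t(v,w)=\bigl(\delta\,g_{t\omega(w)}(v/\delta),\,w\bigr)$$
are supported in the region where $f_1=B_1$, and we extend them by the identity to $\T^d$. The off-diagonal block of $D\Psi_t$ is bounded by a constant times $\delta$. So for small $\delta$ the derivative of $f_1\circ\Psi_t$ is everywhere $\eps$-close to $\cK$, and $f_1\circ\Psi_1\in\cD$. This map preserves the disc $\{|v|\leq\delta,\ w=0\}$ and acts on it as a rescaling of $Og_1$. Its entropy is therefore larger than $T$. $\Box$

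\medbreak

\noindent{\bf Proof of Theorem~\ref{t.example}.}
Let $A$ be the companion matrix of
$$x(x-4)(x-8)\cdots(x-4(d-1))+(-1)^d.$$
This polynomial changes sign between $4j-1$ and $4j+1$ for $0\leq j\leq d-1$, so it has a root $\lambda_j$ in each of these intervals. The product of the roots is $1$. Hence $0<\lambda_0<1/21$, $\lambda_1>3$ and $\lambda_{d-1}>7$. The polynomial is irreducible over $\mathbb Q$, since a monic integer factor with all roots larger than $3$ cannot have constant term $\pm1$. It follows that each eigenline is dense in $\T^d$. Let $V^j$ be the eigenline of $\lambda_j$, so that $m=d-2$.

Define $B_t=\lambda_{d-1}^{-t}A$ on $V^0\oplus\dots\oplus V^{d-2}$ and $B_t=A$ on $V^{d-1}$. Set $\rho=1/10$. Choose $L$ such that every segment of length $L$ parallel to $V^0$ is $\rho/10$-dense in $\T^d$, and let $\eta=\rho/(10(L+2))$. For small $\eps>0$ let $f_1$ be given by Lemma~\ref{l.deform}. Let $U\subset\cD$ be a small neighborhood of $f_1$. Its elements are strongly partially hyperbolic, and they are intrinsically stable by Theorem~\ref{t.main}.

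The origin is a hyperbolic fixed point of $f_1$ with unstable dimension $1$. For $1\leq j\leq d-2$, choose $r$ with $\lambda_{d-1}^{\tau(r)}=\lambda_j$. The points of $V^j$ of norm $r$ are fixed. The derivative there is diagonal, with entries $\lambda_i/\lambda_j$ on $V^i$ for $i\notin\{j,d-1\}$, $\lambda_{d-1}$ on $V^{d-1}$, and
$$1-r\tau'(r)\log\lambda_{d-1}>1$$
on $V^j$. So these points are hyperbolic with unstable dimension $d-j$. All these fixed points persist in $U$.

We prove mixing by the argument of \cite{M1,BV}. Let $\mathcal C^{u}$, $\mathcal C^{cu}$ and $\mathcal C^s$ be the cones of slope $\eta$ around $V^{d-1}$, $V^{cu}_0$ and $V^0$. If $\eps$ and $U$ are small, then every $g\in U$ has the following properties:
\begin{itemize}
\item $Dg$ preserves $\mathcal C^u$ and expands its vectors by at least $4$;
\item $Dg^{-1}$ preserves $\mathcal C^s$ and expands its vectors by at least $2$;
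\item $Dg$ preserves $\mathcal C^{cu}$ and is $\eps$-close to $A$ outside $B(0,\rho)$.
\end{itemize}
Let $X_1,X_2\subset\T^d$ be non-empty open sets.

A curve of length $4$ tangent to $\mathcal C^u$ is almost straight, and its lift meets at most one integer translate of $B(0,2\rho)$. So it contains a subcurve of length $1$ that avoids $B(0,2\rho)$, and the image of this subcurve has length at least $4$. Starting from a short curve in $X_1$ and taking nested subcurves, we find $x\in X_1$ with $g^nx\notin B(0,2\rho)$ for all large $n$.

For such $n$, the derivative of $g$ is $\eps$-close to $A$ on $B(g^nx,\rho)$. Consider discs centered at $g^nx$ and tangent to $\mathcal C^{cu}$ that are graphs over a ball of radius $r\leq\rho/2$ in $V^{cu}_0$. As $\lambda_1>3$, the image of such a disc contains one centered at $g^{n+1}x$ with radius $\min(2r,\rho/2)$. Hence $g^n(X_1)$ contains such a disc of radius $\rho/2$ for all large $n$.

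On the other hand, some $g^{-n_1}(X_2)$ contains a curve tangent to $\mathcal C^s$ that is a graph over a segment of length $L+2$ parallel to $V^0$ and stays within $\rho/10$ of it. The middle part of length $L$ of this segment passes within $\rho/10$ of every point. So the curve crosses each of the discs of radius $\rho/2$. Thus $g^{n+n_1}(X_1)$ meets $X_2$ for all large $n$, and $g$ is topologically mixing.

Fixed points of different indices prevent $g$ from being Anosov. A $C^1$ structurally stable diffeomorphism satisfies Axiom A \cite{M2}, and is therefore Anosov if it is transitive. So $g$ is not structurally stable. $\Box$

\medbreak

We end by showing that the strict inequalities $h_\nu(f_A)>h_0$ and $h_\mu(f)>h_0$ in Theorem~\ref{t.lines} cannot be relaxed in general. Let $A_1\in\mathrm{SL}(2,\Z)$ have eigenvalues $\lambda^{-1}<1<\lambda$, and let $A=A_1\times A_1^2$. Take $m=1$, with $V^1$ the eigenline of $\lambda$. Then $h=3\log\lambda$ and $h_0=2\log\lambda$.

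Apply Lemma~\ref{l.deform} on $\T^2$ to the path that lowers the eigenvalue $\lambda$ of $A_1$ to $\lambda^{-1/2}$. The resulting map $f_1$ has a sink at $0$ and another fixed point $z$ on $V^1$. Both are fixed by the same lift of $f_1$, so the semiconjugacy sends both to $0$. For small $\eps$, the cone criterion shows that the product $f$ of $f_1$ with $A_1^2$ lies in $\cD$. The ergodic measures $\delta_0\times\mathrm{Leb}$ and $\delta_z\times\mathrm{Leb}$ have entropy $h_0$ and the same image under $\pi$. The first one has a negative center exponent, although $\lambda_1=\lambda>1$.

\end{document}
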